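\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp time scales for the approximation of weakly coupled oscillators\\
with discrete nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Klein--Gordon chain with coupling $\eps$ and squared amplitude $\rho\le\eps$ is known to follow
the discrete nonlinear Schr\"odinger equation for times of order $\rho^{-1}$, up to a logarithm.
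We replace $\rho^{-1}$ by the time $\eps^{1/2}\rho^{-3/2}$, with no additional assumption on the data,
and we prove that the new scale is optimal. More precisely, the approximation is valid on $[-T,T]$,
uniformly on bounded sets of $\ell^2(\Z)$, if and only if $T=\mathcal{O}(\eps^{1/2}\rho^{-3/2})$ and
$T=o(\eps^{-2})$. We also find the optimal exponents for generalized equations with linear couplings
of any order, and for data in Fourier--Lebesgue spaces, where localized data give still longer times.
The justification rests on a sublevel set estimate for the four-wave phase. The breakdown is caused by
modulational instability near an inflection point of the dispersion relation.
\end{abstract}

\section{Introduction}

The subject of this paper is the discrete Klein--Gordon (dKG) equation
\begin{equation}\label{KG}
\ddot\xi_j+\xi_j+\rho\,\xi_j^3=\eps(\xi_{j+1}+\xi_{j-1}),\qquad j\in\Z .
\end{equation}
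It describes a chain of anharmonic oscillators with real displacements $\rho^{1/2}\xi_j(t)$ and coupling
constant $\eps$. Throughout, $\eps$ is small and $0<\rho\le\eps$. Solutions in $\ell^2(\Z)$ conserve the energy
\begin{equation}\label{energy}
H=\frac12\sum_{j\in\Z}\bigl(\dot\xi_j^2+\xi_j^2-2\eps\xi_j\xi_{j+1}\bigr)+\frac\rho4\sum_{j\in\Z}\xi_j^4 .
\end{equation}
The ansatz $\xi_j\approx a_j(\eps t)e^{it}+\bar a_j(\eps t)e^{-it}$ leads to the discrete nonlinear
Schr\"odinger (dNLS) equation
\begin{equation}\label{dNLS}
2i\dot a_j+3\nu|a_j|^2a_j=a_{j+1}+a_{j-1},\qquad \nu:=\rho/\eps\in(0,1].
\end{equation}
We call (\ref{dNLS}) the equation of order $n=1$. The generalized dNLS equation of order $n$ retains the linear
dispersion relation of (\ref{KG}) up to the power $\eps^n$.

Pelinovsky, Penati and Paleari \cite{PPP16} justified these equations for $n=1,2$ and
$\eps^{n+1}\ll\rho\le\eps^n$, both by energy estimates and by normal forms. For data bounded in $\ell^2(\Z)$,
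they proved that an error of size $\mathcal{O}(\eps^{n+1}\rho^{-1})$ keeps this size for $|t|\le\tau_0\rho^{-1}$.
They also proved that it is $\mathcal{O}(\eps^{n+1}\rho^{-1-\alpha})$ for $|t|\le A|\log\rho|\,\rho^{-1}$,
provided that this bound and the constant $A$ are small. The energy method was later carried over to damped and
driven chains \cite{Muda1,Muda2}. For breathers, existence and stability over exponentially long times were derived
from the dNLS equation in \cite{PPP20}. For general data, we know of no result that goes beyond the time scales of
\cite{PPP16}, or that decides whether they can be improved.

Here we determine how long the approximation lasts. The time $\rho^{-1}$ is the nonlinear time of a wave that keeps its
amplitude. If $\nu$ is small, a wave of bounded $\ell^2$ norm disperses much earlier, and the correct nonlinear time is
\[
T_2:=\eps^{1/2}\rho^{-3/2}=\nu^{-1/2}\rho^{-1}.
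\]
We prove in Theorem \ref{t:ext} that the $\ell^2$ error $\E_2$ satisfies
\begin{equation}\label{intro-bound}
\E_2(t)\le C\bigl(\E_2(0)+\eps+\eps^{n+1}|t|\bigr)e^{K|t|/T_2},\qquad t\in\R,
\end{equation}
for every $n$ and with no lower bound on $\rho$. This contains the estimates quoted above and lengthens both of their time
scales by the factor $(\eps/\rho)^{1/2}$, as long as the linear error $\eps^{n+1}|t|$ stays small.
If the Fourier transform of the data is bounded in $L^q$, $1\le q<\infty$, the nonlinear time becomes
$\eps^{-1}\nu^{-3q/(q+2)}$ (Theorem \ref{t:main}). For summable data the exponent of $\nu^{-1}$ is thus arbitrarily close to $3$,
compared with $1$ in \cite{PPP16}.

We then prove that these time scales are optimal (Theorem \ref{t:break} and Proposition \ref{p:lin}).
In $\ell^2(\Z)$ this gives a necessary and sufficient condition for the validity of the approximation (Corollary \ref{c:iff}).
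At the endpoint $\rho=\eps$, where $T_2=\rho^{-1}$, it shows that the time in \cite{PPP16} cannot be improved by any power of $\eps$.

We now indicate related results and the origin of the tools. The decay rate $t^{-1/3}$ and the Strichartz estimates for the
linear lattices are proved in \cite{SK05}, and the scale $T_2$ can be anticipated from them. Small localized solutions
decay at the linear rate if the nonlinearity has degree greater than four \cite{MP10}, which excludes (\ref{KG}).
Dispersive estimates have been used to justify amplitude equations for the Fermi--Pasta--Ulam lattice \cite{HKY21,HJ26} and for the
continuous Klein--Gordon equation \cite{HH22,Pas17}. Our function spaces are a variant of those of Bourgain \cite{Bou93}.
Fourier--Lebesgue data were treated in \cite{Gru05} for the cubic Schr\"odinger equation on the line, and in \cite{Wang25} on lattices.
The reduction of multilinear estimates to sublevel sets of the phase is a known principle, developed systematically in \cite{COS23}.
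Modulational instability of lattice plane waves is classical \cite{KP92}, and it was recently used in \cite{Choi26} to rule out
polynomial error bounds in a periodic continuum limit. Our construction also borrows the small dispersion approximation used in \cite{CCT03}
and the idea of proving instability through accurate approximate solutions \cite{Gre00}. The proofs below do not rely on
results from these works.

Section 2 contains the justification theorems. Section 3 constructs solutions for which the approximation breaks down.
Section 4 combines the two and gives examples.

\section{Justification of the dNLS equation with the Fourier restriction method}

Let $\T=\R/2\pi\Z$ carry the normalized Lebesgue measure, and let $\jb{x}=(1+x^2)^{1/2}$. For $1\le q\le\infty$, let $q'$ be the
conjugate exponent and let $\F^q$ be the space of sequences
\[
f_j=\int_\T\hat f(k)e^{ijk}\,dk,\qquad \|f\|_q:=\|\hat f\|_{L^q(\T)}<\infty .
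\]
Thus $\F^2=\ell^2(\Z)$, the norm $\|f\|_q$ increases with $q$, and $\|f\|_q\le\|f\|_{\ell^{q'}}$ for $q\ge2$.
Conjugation and multiplication by $e^{ik_0j}$ are isometries of $\F^q$.

The dispersion relation of (\ref{KG}) is $\omega(k)=(1-2\eps\cos k)^{1/2}$. Let $\omega_n$ be its Taylor polynomial of degree
$n\ge1$ in $\eps$. We also allow $n=\infty$, with $\omega_\infty=\omega$, $\eps^{n+1}=0$ and $\eps^{-n-1}=\infty$.
The same symbols denote the corresponding Fourier multipliers. In the variable $v(t)=a(\eps t)e^{it}$, the dNLS equation of
order $n$ is
\begin{equation}\label{NLSn}
i\dot v+\omega_nv+\tfrac32\rho|v|^2v=0 .
\end{equation}
For $n=1$ this is (\ref{dNLS}), and for $n=2$ it is the generalized equation of \cite[Section 2.4]{PPP16}.
The approximation error is
\begin{equation}\label{error}
\E_q(t):=\|\xi(t)-v(t)-\bar v(t)\|_q+\|\dot\xi(t)-iv(t)+i\bar v(t)\|_q .
\end{equation}
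The error in \cite{PPP16} is measured from $(X,\dot X)$, where $X=v+\bar v+\frac\rho8(v^3+\bar v^3)$. It differs from $\E_2$ by
$\mathcal{O}(\eps)$, which is immaterial in the bounds of this section. Finally, we set
\begin{equation}\label{Tq}
\theta:=1-\frac{2}{3q'}=\frac13+\frac{2}{3q},\qquad T_q:=\eps^{-1}\nu^{-1/\theta}\ge\eps^{-1}.
\end{equation}
Constants may depend on $n$ and $q$, but never on $\eps$ or $\rho$.

\subsection{Preliminary estimates}

Put $u=\frac12(\xi-i\omega^{-1}\dot\xi)$, so that $\xi=u+\bar u$ and $\dot\xi=i\omega(u-\bar u)$. Then (\ref{KG}) becomes
\begin{equation}\label{KGu}
i\dot u+\omega u+\tfrac12\rho\,\omega^{-1}(u+\bar u)^3=0 .
\end{equation}
Since $\omega=1+\mathcal{O}(\eps)$, we have
\begin{equation}\label{equiv}
\E_q\le4\|u-v\|_q+C\eps\|u\|_q,\qquad \|u-v\|_q\le\tfrac12\E_q+C\eps\|u\|_q .
\end{equation}

\begin{lemma}\label{l:exist}
Let $\eps\le\frac14$. Equations (\ref{KG}) and (\ref{NLSn}) are locally well-posed in $\F^q$. Solutions with data in
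$\ell^2\cap\F^q$ are global in this space, and their $\ell^2$ norms are bounded for all times by a constant that depends only
on the $\ell^2$ norm of the data.
\end{lemma}

\begin{proof}
Young's inequality gives $\|fg\|_q\le\|f\|_1\|g\|_q$. Hence both equations are ordinary differential equations with polynomial
vector fields in the Banach algebra $\F^q$. The $\ell^2$ bounds follow from the conservation of (\ref{energy}) and of $\|v\|_2$.
The $\F^q$ norm then stays finite by Gronwall's lemma, because $\|fgh\|_q\le\|f\|_2\|g\|_2\|h\|_q$.
\end{proof}

Dispersion enters only through the next lemma. Write $\omega=1+\eps h$.

\begin{lemma}\label{l:sub}
Fix $k\in\T$ and signs $s_1,s_2,s_3\in\{\pm1\}$. For $(k_1,k_2)\in\T^2$, define $k_3$ and $\Psi$ by
\begin{equation}\label{conv}
s_1k_1+s_2k_2+s_3k_3=k,\qquad \Psi(k_1,k_2)=s_1h(k_1)+s_2h(k_2)+s_3h(k_3).
\end{equation}
There are absolute constants $\eps_0,C>0$ such that, for $\eps<\eps_0$, $\lambda\in\R$ and $\delta>0$, the set
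$S=\{|\Psi-\lambda|\le\delta\}\subset\T^2$ has measure $|S|\le C\delta^{2/3}$.
\end{lemma}

\begin{proof}
We have $\partial_l\Psi=s_l\bigl(h'(k_l)-h'(k_3)\bigr)$ for $l=1,2$. Define $\beta\in(0,1)$ by $\eps=\beta/(1+\beta^2)$, and let
$\phi(x)=\arg(e^{ix}-\beta)$. This is a diffeomorphism of $\T$ with $\phi'=1+\mathcal{O}(\eps)$. Since
$|e^{ix}-\beta|^2=(1+\beta^2)\omega(x)^2$,
\[
h'(x)=\frac{\sin x}{\omega(x)}=\sqrt{1+\beta^2}\,\sin\phi(x).
\]
Let $\iota(x)=\phi^{-1}(\pi-\phi(x))$, so that $\iota'=-1+\mathcal{O}(\eps)$.

We first locate the set $G_r=\{|\partial_1\Psi|\le r,\ |\partial_2\Psi|\le r\}$. On this set,
\[
\Bigl|\sin\frac{\phi(k_l)-\phi(k_3)}2\,\cos\frac{\phi(k_l)+\phi(k_3)}2\Bigr|\le r,\qquad l=1,2 .
\]
One of the two factors is at most $r^{1/2}$ in modulus. Hence $k_l=\iota_l(k_3)+\mathcal{O}(r^{1/2})$ in $\T$, where each $\iota_l$ is either
$\iota$ or the identity. By (\ref{conv}), the map $\Theta(x)=s_1\iota_1(x)+s_2\iota_2(x)+s_3x$ satisfies
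$\Theta(k_3)=k+\mathcal{O}(r^{1/2})$. Its derivative is within $\mathcal{O}(\eps)$ of one of the numbers $\pm1,\pm3$. So $\Theta$ is a covering of
$\T$ with at most three sheets and with $|\Theta'|\ge\frac12$. For each of the four choices of $(\iota_1,\iota_2)$, the point $k_3$ is therefore
confined to three arcs of length $\mathcal{O}(r^{1/2})$, and so are $k_1$ and $k_2$. We conclude that
\begin{equation}\label{Gr}
G_r\subset J_r\times J_r\quad\text{for a set } J_r\subset\T \text{ with } |J_r|\le Cr^{1/2}.
\end{equation}

Next, fix $k_2$. Every zero of $k_1\mapsto\partial_1\Psi$ is a zero of $\omega(k_3)^2\sin^2k_1-\omega(k_1)^2\sin^2k_3$, which is a
trigonometric polynomial of degree at most three in $k_1$. Except for two values of $k_2$, this polynomial does not vanish at $k_1=0$.
Then $\T$ splits into at most six arcs on which $\Psi(\cdot,k_2)$ is monotone, and a change of variables on each arc gives
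\[
\bigl|\{k_1:\ |\Psi-\lambda|\le\delta,\ |\partial_1\Psi|>r\}\bigr|\le C\delta/r .
\]
The same holds with the indices $1$ and $2$ exchanged. Integrating the remaining variable over $J_{2r}$, we get
$|S\cap(G_{2r}\setminus G_r)|\le C\delta r^{-1/2}$. We sum this over $r=2^m\delta^{2/3}$, $m\ge0$, and add the bound
$|G_{\delta^{2/3}}|\le C\delta^{2/3}$ from (\ref{Gr}).
\end{proof}

For the rest of this section, $q<\infty$. Given $T>0$, put $w(\sigma)=1+|\sigma|/(\eps+T^{-1})$. For $b\in\{0,1\}$, let $Y^b$ be the
Banach space of functions
\begin{equation}\label{Y}
u(t)=\int_\R e^{i\sigma t}e^{it\omega}g_\sigma\,d\sigma,\qquad
\|u\|_{Y^b}:=\int_\R w(\sigma)^b\|g_\sigma\|_q\,d\sigma<\infty .
\end{equation}
Its elements are continuous with values in $\F^q$, and $\sup_t\|u(t)\|_q\le\|u\|_{Y^0}\le\|u\|_{Y^1}$. A Fourier multiplier acts on $Y^b$
with norm at most the supremum of its symbol. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and define
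\[
U_Tf(t)=\chi(t/T)e^{it\omega}f,\qquad I_TF(t)=\chi(t/T)\int_0^te^{i(t-t')\omega}F(t')\,dt' .
\]
We write $u^{[+1]}=u$ and $u^{[-1]}=\bar u$.

\begin{lemma}\label{l:tri}
Let $1\le q<\infty$ and let $\eps$ be small. With constants independent of $T$,
\begin{equation}\label{lin}
\|U_Tf\|_{Y^b}\le C\|f\|_q,\qquad \|I_TF\|_{Y^b}\le CT\|F\|_{Y^b},\qquad b=0,1 .
\end{equation}
Moreover, $\mathcal{N}=\rho\,I_T\bigl(u_1^{[s_1]}u_2^{[s_2]}u_3^{[s_3]}\bigr)$ satisfies
\begin{align}
\|\mathcal N\|_{Y^0}&\le C(T/T_q)^\theta\textstyle\prod_l\|u_l\|_{Y^0} &&\text{for all signs},\label{tri0}\\
\|\mathcal N\|_{Y^1}&\le C(T/T_q)^\theta\textstyle\prod_l\|u_l\|_{Y^1} &&\text{if } s_1+s_2+s_3=1,\label{tri1}\\
\|\mathcal N\|_{Y^0}&\le C(\eps+T^{-1})\textstyle\prod_l\|u_l\|_{Y^1} &&\text{if } s_1+s_2+s_3\ne1\text{ and }T\le T_q.\label{tri2}
\end{align}
\end{lemma}

\begin{proof}
Write $\chi(t)=\int e^{i\sigma t}\varphi(\sigma)d\sigma$ with a Schwartz function $\varphi$. For $\Omega\in\R$,
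\[
\chi(t/T)\int_0^te^{i\Omega t'}dt'=\int_\R e^{i\sigma t}\mathcal K(\sigma,\Omega)\,d\sigma,\qquad
\mathcal K(\sigma,\Omega)=\frac{T}{i\Omega}\bigl[\varphi(T\sigma-T\Omega)-\varphi(T\sigma)\bigr].
\]
We have $w(\sigma)\le1+T|\sigma|$ and $w(\sigma)\le w(\Omega)(1+T|\sigma-\Omega|)$. The decay of $\varphi$, combined with the mean value theorem when
$|T\Omega|\le1$, gives
\begin{equation}\label{kernel}
w(\sigma)^b|\mathcal K(\sigma,\Omega)|\le C\,w(\Omega)^b\,\frac{T^2}{\jb{T\Omega}}\bigl[\jb{T\sigma}^{-2}+\jb{T\sigma-T\Omega}^{-2}\bigr].
\end{equation}
The first bound in (\ref{lin}) holds because $U_Tf$ has $g_\sigma=T\varphi(T\sigma)f$. The second follows by integrating (\ref{kernel}) in $\sigma$.

By (\ref{Y}) and Minkowski's inequality, it suffices to prove the trilinear bounds for $u_l=e^{i\sigma_lt}e^{it\omega}g_l$ with $\|g_l\|_q=1$,
and with $\|u_l\|_{Y^b}$ replaced by $w(\sigma_l)^b$. In this case $\mathcal N$ has the form (\ref{Y}) with
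\[
\hat g_\sigma(k)=\rho\int_{\T^2}\mathcal K(\sigma,\Omega)\prod_{l}\hat g_l(k_l)^{[s_l]}\,dk_1dk_2,\qquad
\Omega=\sum_ls_l\bigl(\sigma_l+\omega(k_l)\bigr)-\omega(k),
\]
where $k_3$ is given by (\ref{conv}). Uniformly in $k,k_1,k_2$,
\begin{equation}\label{Omega}
\Omega=\sum_ls_l\sigma_l+(s_1+s_2+s_3-1)+\mathcal{O}(\eps).
\end{equation}
For $m\in\Z$, let
\[
S_m(k)=\{(k_1,k_2):\ m\le T\Omega<m+1\},\qquad H_m(k)=\int_{S_m(k)}\prod_l|\hat g_l(k_l)|\,dk_1dk_2 .
\]
For fixed $k$, the difference $\Omega-\eps\Psi$ is constant. Hence $|S_m(k)|\le C\jb{\eps T}^{-2/3}$ by Lemma \ref{l:sub}.
Since the sets $S_m(k)$ partition $\T^2$, H\"older's inequality gives
\[
\sum_m\|H_m\|_{L^q}^q\le\sup_{m,k}|S_m(k)|^{q-1}\int_{\T^3}\prod_l|\hat g_l(k_l)|^q\,dk_1dk_2dk\le C\jb{\eps T}^{-2(q-1)/3}.
\]
Let $M$ be the set of $m$ such that $S_m(k)\ne\emptyset$ for some $k$. On $S_m(k)$ we may replace $T\Omega$ by $m$ in the
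brackets $\jb{\cdot}$ of (\ref{kernel}). Taking the $L^q$ norm in $k$, integrating in $\sigma$, and using H\"older's inequality in $m$, we find
\begin{equation}\label{master}
\|\mathcal N\|_{Y^b}\le C\rho T\sup w(\Omega)^b\sum_{m\in M}\frac{\|H_m\|_{L^q}}{\jb m}
\le C\rho T\jb{\eps T}^{-\frac2{3q'}}\sup w(\Omega)^b\,\bigl\|\jb m^{-1}\bigr\|_{\ell^{q'}(M)} .
\end{equation}
The last norm is bounded because $q'>1$. Also $\rho T\jb{\eps T}^{-2/(3q')}\le\nu(\eps T)^\theta=(T/T_q)^\theta$. This proves (\ref{tri0}).
If $s_1+s_2+s_3=1$, then (\ref{Omega}) gives $w(\Omega)\le C\prod_lw(\sigma_l)$, and (\ref{tri1}) follows.

Now let $s_1+s_2+s_3\ne1$ and $T\le T_q$. If some $|\sigma_l|>\frac14$, then $1\le4(\eps+T^{-1})\prod_lw(\sigma_l)$, so (\ref{tri2}) follows from
(\ref{tri0}). Otherwise (\ref{Omega}) shows that $|\Omega|\ge1$ and that $\Omega$ ranges in an interval of length $\mathcal{O}(\eps)$.
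Then $M$ has at most $C\jb{\eps T}$ elements, each with $\jb m\ge T/2$. Since $1/(3q')\le\theta$, the bound (\ref{master}) yields
\[
\|\mathcal N\|_{Y^0}\le C\rho\jb{\eps T}^{\frac1{3q'}}\le C\eps\,\nu\jb{\eps T_q}^{\theta}\le C\eps .\qedhere
\]
\end{proof}

\subsection{Justification of the dNLS equation on the dispersive time scale}

\begin{theorem}\label{t:main}
Let $1\le q<\infty$, $1\le n\le\infty$ and $R>0$. There are positive constants $\eps_0,c,C$ with the following property.
If $0<\rho\le\eps<\eps_0$ and
\begin{equation}\label{data}
\|\xi(0)\|_q+\|\dot\xi(0)\|_q\le R,\qquad\|v(0)\|_q\le R,
\end{equation}
then the solutions of (\ref{KG}) and (\ref{NLSn}) exist in $\F^q$ for
\begin{equation}\label{span}
|t|\le c\min\{T_q,\eps^{-n-1}\},
\end{equation}
and on this interval
\begin{equation}\label{main}
\E_q(t)\le C\bigl(\E_q(0)+\eps+\eps^{n+1}|t|\bigr).
\end{equation}
On the same interval,
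\begin{equation}\label{nearlin}
\|u(t)-e^{it\omega}u(0)\|_q+\|v(t)-e^{it\omega_n}v(0)\|_q\le C\bigl(\|u(0)\|_q^3+\|v(0)\|_q^3\bigr)(|t|/T_q)^\theta .
\end{equation}
\end{theorem}

\begin{remark}
Let $q=2$ and $\eps^{n+1}\ll\rho\ll\eps$. At $t=\rho^{-1}$, the right-hand side of (\ref{nearlin}) is $\mathcal{O}(\nu^{1/3})$.
Thus the dynamics is still asymptotically linear on the time scale $\rho^{-1}$. Nonlinear effects of order one require times of order $T_2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $0<T\le c\min\{T_q,\eps^{-n-1}\}$ with $c\le1$, and consider the equations
\begin{align}
u&=U_Tu(0)+\tfrac i2\rho\,\omega^{-1}I_T\bigl[(u+\bar u)^3\bigr],\label{fu}\\
v&=U_Tv(0)+i(\omega_n-\omega)I_Tv+\tfrac{3i}2\rho\,I_T\bigl[|v|^2v\bigr].\label{fv}
\end{align}
We have $|\omega_n-\omega|\le C\eps^{n+1}$. By (\ref{lin}), (\ref{tri0}) and (\ref{tri1}), on balls of radius $\mathcal{O}(R)$ the right-hand sides have
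Lipschitz constants $\mathcal{O}(c+c^\theta R^2)$, in $Y^0$ for (\ref{fu}) and in $Y^1$ for (\ref{fv}). For small $c$, the contraction principle gives solutions with
\begin{equation}\label{apriori}
\|u\|_{Y^0}\le C\|u(0)\|_q,\qquad\|v\|_{Y^1}\le C\|v(0)\|_q .
\end{equation}
On $[-T,T]$ they are the solutions of (\ref{KGu}) and (\ref{NLSn}). Their difference is
\begin{align*}
u-v={}&U_T\bigl(u(0)-v(0)\bigr)+\tfrac i2\rho\,\omega^{-1}I_T\bigl[(u+\bar u)^3-(v+\bar v)^3\bigr]+i(\omega-\omega_n)I_Tv\\
&+\tfrac{3i}2\rho\,(\omega^{-1}-1)I_T\bigl[|v|^2v\bigr]+\tfrac i2\rho\,\omega^{-1}I_T\bigl[v^3+3v\bar v^2+\bar v^3\bigr].
\end{align*}
We estimate the five terms in $Y^0$. The first and third are controlled by (\ref{lin}). By (\ref{tri0}), the second is at most
$\frac12\|u-v\|_{Y^0}$ for small $c$, and the fourth is $\mathcal{O}(\eps)$. The fifth is $\mathcal{O}(\eps+T^{-1})$ by (\ref{tri2}) and (\ref{apriori}). Hence
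\[
\sup_{|t|\le T}\|u(t)-v(t)\|_q\le C\bigl(\|u(0)-v(0)\|_q+\eps^{n+1}T+\eps+T^{-1}\bigr).
\]
For $t$ in (\ref{span}) we choose $T=\max\{|t|,c/\eps\}$, which is admissible by (\ref{Tq}). Together with (\ref{equiv}), this proves (\ref{main}).

To prove (\ref{nearlin}), we choose $T=|t|$ instead. The bound for $u$ follows from (\ref{fu}), (\ref{tri0}) and (\ref{apriori}). Let $v^0\in Y^1$ solve
(\ref{fv}) without the cubic term, so that $v^0(t)=e^{it\omega_n}v(0)$. Then
$\|v-v^0\|_{Y^0}\le\frac12\|v-v^0\|_{Y^0}+C(T/T_q)^\theta\|v(0)\|_q^3$, which is the bound for $v$.
\end{proof}

\subsection{Justification of the dNLS equation on the extended time scale}

In $\ell^2(\Z)$, the conservation laws allow us to iterate Theorem \ref{t:main}.

\begin{theorem}\label{t:ext}
Let $1\le n\le\infty$ and $R>0$. There are positive constants $\eps_0,C,K$ such that, if $0<\rho\le\eps<\eps_0$ and (\ref{data}) holds with $q=2$, then
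\begin{equation}\label{ext}
\E_2(t)\le C\bigl(\E_2(0)+\eps+\eps^{n+1}|t|\bigr)\exp\bigl(K\rho^{3/2}\eps^{-1/2}|t|\bigr)\qquad\text{for all } t\in\R .
\end{equation}
In particular, for every $\alpha>0$,
\[
\E_2(t)\le C\eps^{-\alpha}\bigl(\E_2(0)+\eps+\eps^{n+1}|t|\bigr)\qquad\text{for } |t|\le\alpha K^{-1}|\log\eps|\,\eps^{1/2}\rho^{-3/2}.
\]
\end{theorem}

\begin{remark}
Let $\rho\le\eps^n$ and $\E_2(0)=\mathcal{O}(\eps^{n+1}\rho^{-1})$, as in \cite{PPP16}. Then (\ref{ext}) gives $\mathcal{O}(\eps^{n+1}\rho^{-1})$ for
$|t|\le\tau_0\rho^{-1}$. It gives $\mathcal{O}(\eps^{n+1}\rho^{-1-\alpha})$ for $|t|\le A|\log\rho|\rho^{-1}$ whenever $2KA\nu^{1/2}\le\alpha$.
These are the bounds of \cite[Theorems 1--4]{PPP16}, and the restriction on $A$ disappears as $\nu\to0$.
\end{remark}

\begin{remark}
The example considered in \cite{PPP16} is $n=1$, $\rho=\eps^{8/5}$, with time scale $\eps^{-8/5}$. Theorem \ref{t:ext} reaches the time scale
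$\eps^{-19/10}$, with error $\mathcal{O}(\eps^{1/10})$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:ext}]
By Lemma \ref{l:exist}, the bounds (\ref{data}) hold at all times with some $R_1=R_1(R)$ in place of $R$. In particular, $\E_2$ is bounded.
Both equations are autonomous, so Theorem \ref{t:main} applies from any initial time, with constants $c,C_1$ determined by $R_1$.

Suppose that $T_2\le\eps^{-n-1}$. Divide the interval between $0$ and $t$ into $m=\lceil|t|/(cT_2)\rceil$ equal parts with endpoints $t_l$, and put
$\delta=\eps+\eps^{n+1}|t|$. By (\ref{main}), $\E_2(t_{l+1})+\delta\le(C_1+1)(\E_2(t_l)+\delta)$. Hence $\E_2(t)\le(C_1+1)^m(\E_2(0)+\delta)$, which is (\ref{ext}).

Suppose that $T_2>\eps^{-n-1}$. Then (\ref{ext}) follows from (\ref{main}) if $\eps^{n+1}|t|\le c$, and from the boundedness of $\E_2$ otherwise.
\end{proof}

\section{Breakdown of the dNLS approximation}

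We now show that both restrictions in (\ref{span}) are needed. The main task is to construct solutions of (\ref{NLSn}) that are bounded in
$\F^q$ at $t=0$ and amplify a perturbation by a factor close to $e^N$ within a time $N^CT_q$. Plane waves are unstable, but they do not belong to $\F^q$.
We therefore use a long wave packet with a flat top. Its edges have to be described with exponential accuracy, since any error may be
amplified as well.

Section 3.1 carries out this construction for a rescaled equation on the line. Section 3.2 transfers it to the lattice.
Section 3.3 treats the restriction $|t|\ll\eps^{-n-1}$.

\subsection{Unstable wave packets}

Consider the equation
\begin{equation}\label{model}
\Res(b):=ib_s+P(D)b+|b|^2b=0,\qquad x\in\R,\quad D=-i\partial_x,
\end{equation}
where the real symbol $P\in C^2(\R)$ satisfies
\begin{equation}\label{P}
P(0)=P'(0)=0,\qquad P(1)+P(-1)=-2,\qquad|P''(\eta)|\le8(1+|\eta|).
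\end{equation}
It is locally well-posed in the algebra $H^1(\R)$. All constants in this subsection are independent of $P$. The parameter $N$ is large, and
\[
L:=N^{12}.
\]
Fix a function $A$ in the Gevrey class of order $3/2$, supported in $[-2,2]$, with $0\le A\le1$ and $A=1$ on $[-1,1]$. Its Fourier transform satisfies
$|\hat A(\eta)|\le Ce^{-c|\eta|^{2/3}}$. Put $\zeta(y)=A(2y)$.

\begin{proposition}\label{p:model}
There are positive constants $z_0,N_0,C$ such that, for $0<z\le z_0$ and $N\ge N_0$, equation (\ref{model}) has solutions
$b,\tilde b\in C([0,N];H^1(\R))$ with the following properties. Initially,
\[
b(0,x)=A(x/L),\qquad\tilde b(0,x)=A(x/L)+f(x/L),
\]
where $f$ is supported in $[-1,1]$ and $\|f\|_{C^2}\le CL^2e^{-N}$. At the final time,
\begin{equation}\label{sep}
\sup_x\bigl|\tilde b(N,x)-b(N,x)-ze^{i(N+\pi/4)}\zeta(x/L)\cos x\bigr|\le C(z^2+N^{-2}).
\end{equation}
\end{proposition}

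The proof uses three lemmas. The first passes from approximate to exact solutions. It matters that the growth rate $1$ in its energy estimate
is exactly the growth rate of the unstable mode in Lemma \ref{l:per}.

\begin{lemma}\label{l:stab}
Let $C_0>0$ and $m(s)=C_0(N^{-1}+e^{s-N})$. Suppose that $B\in C([0,N];H^1)$ satisfies
\[
\|B(s)\|_{L^\infty}\le1+m(s),\qquad\|B_x(s)\|_{L^\infty}\le m(s),\qquad\|\Res(B)(s)\|_{H^1}\le N^{-3}e^{s-N}.
\]
If $N$ is large in terms of $C_0$, then the solution of (\ref{model}) with $b(0)=B(0)$ exists on $[0,N]$, and $\|b(s)-B(s)\|_{H^1}\le CN^{-2}$ with $C=C(C_0)$.
\end{lemma}

\begin{proof}
The difference $r=b-B$ solves
\[
ir_s+P(D)r+2|B|^2r+B^2\bar r+2B|r|^2+\bar Br^2+|r|^2r=-\Res(B).
\]
The operator $P(D)+2|B|^2$ is symmetric, so it drops out of the $L^2$ energy identities for $r$ and $r_x$. These identities are justified by passing to
$e^{-isP(D)}r$. The term $B^2\bar r$ contributes a growth rate at most $\|B\|_{L^\infty}^2\le1+Cm$. The linear terms containing $B_x$ contribute at most $Cm$.
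As long as $\|r\|_{H^1}\le N^{-1}$, the nonlinear terms contribute at most $CN^{-1}$. Therefore
\[
\frac{d}{ds}\|r\|_{H^1}\le(1+Cm(s))\|r\|_{H^1}+N^{-3}e^{s-N}.
\]
Since $\int_0^Nm\,ds\le2C_0$, Gronwall's lemma gives $\|r(s)\|_{H^1}\le CN^{-2}e^{s-N}$. For large $N$ this is smaller than $N^{-1}$, so the bound persists up to $s=N$.
\end{proof}

The second lemma constructs the unperturbed packet.

\begin{lemma}\label{l:back}
For large $N$ there is $B_0\in C([0,N];H^1)$ with $B_0(0,x)=A(x/L)$ such that, for $0\le s\le N$,
\[
\bigl\|B_0(s)-(Ae^{isA^2})(\cdot/L)\bigr\|_{W^{1,\infty}}\le CN^{-10},\qquad\|\Res(B_0)(s)\|_{H^1}\le e^{-2N}.
\]
\end{lemma}

\begin{proof}
For functions of $y=x/L$, let $|g|_\lambda=\|\jb\eta e^{\lambda|\eta|^{1/2}}\hat g(\eta)\|_{L^2(\R)}$. This norm is invariant under conjugation. Since $|\eta|^{1/2}$ is
subadditive, $|g_1g_2|_\lambda\le C|g_1|_\lambda|g_2|_\lambda$ uniformly in $\lambda\ge0$. Also $|A|_1<\infty$.

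Let $|s|\le N$. The power series of the exponential gives $|e^{isA^2}-1|_1\le e^{CN}$, while differentiation gives $|e^{isA^2}-1|_0\le CN$. By H\"older's
inequality, $|g|_\lambda\le|g|_0^{1-\lambda}|g|_1^\lambda$. From now on $\lambda=1/N$. It follows that multiplication by $e^{isA^2}$ has norm at most $CN$ with respect to
$|\cdot|_\lambda$.

Let $P_\flat(\eta)=P(\eta/L)$ for $|\eta|\le N^5$ and $P_\flat(\eta)=0$ otherwise. By (\ref{P}) we have $|P(\eta)|\le C\eta^2\jb\eta$, so $|P_\flat|\le CN^{-14}$.
We solve the ordinary differential equation
\[
iG_s+P_\flat(D_y)G+|G|^2G=0,\qquad G(0)=A,
\]
in the norm $|\cdot|_\lambda$. The substitution $G=e^{isA^2}(A+r)$ gives $r(0)=0$ and
\[
ir_s+A^2(r+\bar r)=-Ar^2-2A|r|^2-|r|^2r-e^{-isA^2}P_\flat(D_y)\bigl[e^{isA^2}(A+r)\bigr].
\]
The linear equation on the left has the flow $r\mapsto r+2isA^2\,\mathrm{Re}\,r$, whose norm is at most $CN$. Hence
$Q(s)=\sup_{0\le s'\le s}|r(s')|_\lambda$ satisfies $Q\le CN^2(Q^2+N^{-12})$ as long as $Q\le1$ and $s\le N$. By continuity, the solution exists on $[0,N]$, with
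$|r|_\lambda\le CN^{-10}$ and $|G|_\lambda\le CN$.

Set $B_0(s,x)=G(s,x/L)$. The first claim follows from $\|r\|_{L^\infty}\le C|r|_\lambda$, $\|r_y\|_{L^\infty}\le CN^2|r|_\lambda$ and $\partial_x=L^{-1}\partial_y$.
The residual is $[P(D_y/L)-P_\flat(D_y)]G$ evaluated at $y=x/L$. Its norm in $H^1_x$ is at most
\[
CL^{1/2}\,|G|_\lambda\sup_{|\eta|\ge N^5}|\eta|^3e^{-|\eta|^{1/2}/N}\le CN^{22}e^{-N^{3/2}}\le e^{-2N}.\qedhere
\]
\end{proof}

The third lemma describes the instability of the plane wave $e^{is}$. The function $e^{is}(1+p)$ solves (\ref{model}) if and only if
\begin{equation}\label{peq}
ip_s+(P(D)+1)p+\bar p+\mathcal Q(p)=0,\qquad\mathcal Q(p)=p^2+2|p|^2+|p|^2p .
\end{equation}

\begin{lemma}\label{l:per}
There are $z_0>0$ and solutions $p(s,x;z)$ of (\ref{peq}), defined for $s\le0$ and real $|z|\le z_0$, which are $2\pi$-periodic in $x$ and smooth in $z$, such that
\[
\|\partial_z^lp(s,\cdot\,;z)\|_{H^4(\T)}\le Ce^s\quad(0\le l\le4),\qquad\|p(0,\cdot\,;z)-ze^{i\pi/4}\cos x\|_{H^4(\T)}\le Cz^2,
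\]
and $p(s,x;0)=0$.
\end{lemma}

\begin{proof}
The linear part of (\ref{peq}) is $p_s=i(P(D)+1)p+i\bar p$. Its generator is the sum of a skew-adjoint operator and a real-linear isometry. Hence its flow $\mathcal S(s)$ has
norm at most $e^s$ on $H^4(\T)$ for $s\ge0$.

Let $d=P(1)+1$. By (\ref{P}), $(P(D)+1)e^{\pm ix}=\pm de^{\pm ix}$. Thus $p_1=e^{s+i\pi/4}\cos(x+sd)$ satisfies
$i(P(D)+1)p_1=d\,\partial_xp_1$ and $i\bar p_1=p_1$, so it solves the linear equation. We solve
\[
p(s)=zp_1(s)+i\int_{-\infty}^s\mathcal S_i(s-s')\mathcal Q(p(s'))\,ds',\qquad \mathcal S_i(s)g:=-i\,\mathcal S(s)(ig),
\]
in the real Banach space of continuous functions with norm $\sup_{s\le0}e^{-s}\|p(s)\|_{H^4}$. This is Duhamel's formula for (\ref{peq}), written for the real-linear flow $\mathcal S$.
Since $\int_{-\infty}^se^{s-s'}e^{2s'}ds'=e^{2s}$, the integral is the sum of a bounded quadratic map and a bounded cubic map on this space, with absolute bounds.
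For small $|z|$, the contraction principle gives a solution $p=zp_1+\mathcal{O}(z^2)$. It is smooth in $z$ by the implicit function theorem, and differentiation of the equation
bounds its derivatives.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:model}]
For $0\le s\le N$, we modulate the parameter $z$ slowly in space:
\[
F(s,\vartheta,y)=p\bigl(s-N,\vartheta;z\zeta(y)\bigr),\qquad W(s,x)=F(s,x,x/L),\qquad B_1=B_0+e^{is}W .
\]
The function $F$ vanishes for $|y|\ge1$, and $\|\partial_y^lF(s,\cdot,y)\|_{H^4(\T)}\le Ce^{s-N}$ for $l\le4$. In particular, $\|W(s)\|_{W^{1,\infty}}\le Ce^{s-N}$.
By Lemma \ref{l:back}, both $B_0$ and $B_1$ satisfy the first two hypotheses of Lemma \ref{l:stab}, and $B_0$ satisfies the third.

Write $\mathcal C(b)=|b|^2b$. Since $F(\cdot,\cdot,y)$ solves (\ref{peq}) for each $y$, we have $\Res(B_1)=\Res(B_0)+e^{is}R_1+R_2$, where
\begin{align*}
R_1&=P(D)W-\bigl(P(D_\vartheta)F\bigr)(s,x,x/L),\\
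R_2&=\bigl[\mathcal C(B_0+e^{is}W)-\mathcal C(B_0)\bigr]-\bigl[\mathcal C(e^{is}+e^{is}W)-\mathcal C(e^{is})\bigr].
\end{align*}
Expanding $F=\sum_{l\in\Z}F_l(s,y)e^{il\vartheta}$, we get
\[
R_1=\sum_le^{ilx}\bigl[\bigl(P(l+D_y/L)-P(l)\bigr)F_l\bigr](s,x/L).
\]
By (\ref{P}), $|P(l+\eta/L)-P(l)|\le CL^{-1}\jb l^2\jb\eta^3$. With the Cauchy--Schwarz inequality in $l$, this gives
\[
\|R_1\|_{H^1}\le CL^{-1/2}\sum_l\jb l^3\|F_l\|_{H^4(\R)}\le CN^{-6}e^{s-N}.
\]
The term $R_2$ is a polynomial in $W$, $B_0-e^{is}$ and their conjugates, and it vanishes if either $W$ or $B_0-e^{is}$ does. It is supported in $|x|\le L$. There $A(x/L)=1$,
so $B_0-e^{is}$ and its $x$-derivative are $\mathcal{O}(N^{-10})$ by Lemma \ref{l:back}. Hence
\[
\|R_2\|_{H^1}\le CL^{1/2}N^{-10}e^{s-N}=CN^{-4}e^{s-N}.
\]
Thus $B_1$ also satisfies the third hypothesis of Lemma \ref{l:stab} for large $N$.

Let $b$ and $\tilde b$ be the solutions with data $B_0(0)$ and $B_1(0)$. Then $f(y)=F(0,Ly,y)$ has the stated properties. By Lemma \ref{l:stab},
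$\tilde b(N)-b(N)=e^{iN}W(N)+\mathcal{O}(N^{-2})$ in $L^\infty$. Now (\ref{sep}) follows from Lemma \ref{l:per}.
\end{proof}

\subsection{Breakdown beyond the dispersive time scale}

\begin{theorem}\label{t:break}
Let $1\le q\le\infty$ and $1\le n\le\infty$. There are positive constants $\eps_0,e_0,N_0,C$ with the following property. For all $0<\rho\le\eps<\eps_0$ and
$N\ge N_0$, there are solutions of (\ref{KG}) and (\ref{NLSn}) with finitely supported data, and a time $0<t_N\le CN^{73}T_q$, such that
\[
\|v(0)\|_q+\|v(0)\|_{\ell^{q'}}\le1,\qquad\E_q(0)\le e^{-N/2},\qquad\E_q(t_N)\ge e_0 .
\]
If $q=2$, the exponent $73$ can be replaced by $19$.
\end{theorem}

\begin{remark}
Take $N=2m|\log\eps|$ with any fixed $m>0$. Then an initial $\ell^2$ error of size at most $\eps^m$ can reach order one within a time
$\mathcal{O}(|\log\eps|^{19}T_2)$. For $\rho=\eps$, this time is $\mathcal{O}(|\log\eps|^{19}\eps^{-1})$.
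\end{remark}

\begin{proof}[Proof of Theorem \ref{t:break}]
\emph{Reduction to (\ref{model}).} Write $\omega_n=1+\eps h_n$, so that $h_n=-\cos k+\mathcal{O}(\eps)$ in $C^3(\T)$. For small $\eps$, the function $h_n''$ has a zero
$k_*=\frac\pi2+\mathcal{O}(\eps)$. Moreover, $|h_n'''|\le2$ everywhere and $h_n'''\le-\frac12$ on $[k_*,k_*+\frac12]$. For $0<\kappa\le\frac14$, put $k_0=k_*+\kappa$ and
\[
\mu=h_n(k_0)-\tfrac12\bigl[h_n(k_0+\kappa)+h_n(k_0-\kappa)\bigr]=-\frac12\int_{-\kappa}^\kappa(\kappa-|y|)h_n''(k_0+y)\,dy .
\]
Then $\kappa^3/4\le\mu\le\kappa^3$. The symbol
\[
P(\eta)=\mu^{-1}\bigl[h_n(k_0+\kappa\eta)-h_n(k_0)-\kappa\eta\,h_n'(k_0)\bigr]
\]
satisfies (\ref{P}), because $|h_n''(k_0+\kappa\eta)|\le2\kappa|1+\eta|$. Let $\mathcal A=(2\mu/3\nu)^{1/2}$. If $b$ solves (\ref{model}), then substitution shows that
\begin{equation}\label{lift}
v_j(t)=\mathcal A\,e^{i(k_0j+\omega_n(k_0)t)}\,b\bigl(\eps\mu t,\ \kappa(j+\eps h_n'(k_0)t)\bigr)
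\end{equation}
solves (\ref{NLSn}) as a function of the real variable $j$. The operator $\omega_n$ is an absolutely convergent combination of integer shifts, and restriction to $\Z$ maps
$H^1(\R)$ boundedly to $\ell^2(\Z)$. So (\ref{lift}) with $j\in\Z$ solves the lattice equation.

Let $v,\tilde v$ be obtained in this way from the solutions $b,\tilde b$ of Proposition \ref{p:model}. Their data are finitely supported. Put $t_N=N/(\eps\mu)$ and $\Lambda=L/\kappa$.

\emph{Choice of $\kappa$.} Let $g\in C^2(\R)$ be supported in $[-2,2]$, and let $y_0\in\R$. Summing by parts twice, we see that the Fourier transform of the sequence $g(y_0+j/\Lambda)$ is
bounded by $C\|g\|_{C^2}\Lambda\jb{\Lambda k}^{-2}$ for $|k|\le\pi$. Hence
\begin{equation}\label{sample}
\|g(y_0+\cdot/\Lambda)\|_r\le C\|g\|_{C^2}\Lambda^{1-1/r},\qquad1\le r\le\infty .
\end{equation}
We define $\kappa$ by $\kappa^{3\theta}=c_0\nu L^{-2/q'}$, with a small constant $c_0$. Then $\kappa\le c_0^{1/3}\le\frac14$. Since $3\theta=3-2/q'$,
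\begin{equation}\label{size}
c_0/6\le\mathcal A^2\Lambda^{2/q'}\le c_0 .
\end{equation}
By (\ref{sample}) and (\ref{size}), the norms of $v(0)$ and $\tilde v(0)$ in $\F^q$ are at most $Cc_0^{1/2}$. The same is true in $\ell^{q'}$, since these sequences have
$\mathcal{O}(\Lambda)$ nonzero entries of size $\mathcal{O}(\mathcal A)$. We fix $c_0$ so that all these norms are at most $\frac12$. For large $N$ we also have
\begin{equation}\label{close}
\|\tilde v(0)-v(0)\|_q\le CL^2e^{-N}\le\tfrac14e^{-N/2}.
\end{equation}
Furthermore, $t_N\le4N\eps^{-1}\kappa^{-3}\le CNL^{2/(q'\theta)}T_q$. Since $q'\theta=q'-\frac23\ge\frac13$, we get $t_N\le CN^{73}T_q$. For $q=2$ we get $t_N\le CN^{19}T_2$.

\emph{Separation.} Let $x_j=\kappa(j+\eps h_n'(k_0)t_N)$ and $\psi_j=\zeta(x_j/L)\cos x_j$. Then $\sum_j|\psi_j|\le C\Lambda$, and $\|\psi\|_{q'}\le C\Lambda^{1/q}$ by (\ref{sample}).
Since $\kappa\le\frac14$, a fixed proportion of the points with $|x_j|\le L/2$ satisfy $|\cos x_j|\ge\frac12$. Thus $\sum_j\psi_j^2\ge c\Lambda$. By (\ref{sep}),
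\[
\Bigl|\sum_j\bigl(\tilde v_j(t_N)-v_j(t_N)\bigr)e^{-ik_0j}\psi_j\Bigr|\ge\mathcal A\Lambda\,(cz-Cz^2-CN^{-2}).
\]
We fix $z$ small and then $N_0$ large, so that the last factor is at least $cz/2$. By Parseval's identity and H\"older's inequality, the left-hand side is at most
$\|\tilde v(t_N)-v(t_N)\|_q\|\psi\|_{q'}$. In view of (\ref{size}), there is a constant $e_0>0$ such that
\begin{equation}\label{far}
\|\tilde v(t_N)-v(t_N)\|_q\ge e_0 .
\end{equation}

Finally, let $\xi$ solve (\ref{KG}) with $\xi(0)=v(0)+\bar v(0)$ and $\dot\xi(0)=iv(0)-i\bar v(0)$. It is global in $\F^q$ by Lemma \ref{l:exist}. By (\ref{close}), both pairs $(\xi,v)$ and
$(\xi,\tilde v)$ have $\E_q(0)\le e^{-N/2}$. The definition (\ref{error}) gives $\|v-\frac12(\xi-i\dot\xi)\|_q\le\frac12\E_q$ for the first pair, and the analogous bound for the second.
By (\ref{far}), one of the two pairs has $\E_q(t_N)\ge e_0$.
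\end{proof}

\subsection{Breakdown due to the truncated dispersion relation}

\begin{proposition}\label{p:lin}
Let $q$ and $n$ be finite, and let $c$ be the constant of Theorem \ref{t:main} for $R=2$. For every $\tau_0\in(0,c]$ there are $\eps_1,e_1>0$ with the following property.
If $0<\rho\le\eps<\eps_1$ and $t_0:=\tau_0\eps^{-n-1}\le cT_q$, then there are data supported on one site with $\|v(0)\|_q\le1$, $\E_q(0)=0$ and $\E_q(t_0)\ge e_1$.
\end{proposition}

\begin{proof}
Let $\mathbf e$ be the sequence with $\hat{\mathbf e}=1$. Take $v(0)=r\mathbf e$, $\xi(0)=2r\mathbf e$ and $\dot\xi(0)=0$, with $0<r\le1$. Then $u(0)=v(0)$ and $\E_q(0)=0$.
The binomial series gives $t_0(\omega-\omega_n)=\tau_0d_n\cos^{n+1}k+\mathcal{O}(\eps)$ with $d_n\ne0$. Hence $\|(e^{it_0\omega}-e^{it_0\omega_n})\mathbf e\|_q\ge\delta$ for some
$\delta=\delta(\tau_0)>0$ and all small $\eps$. By (\ref{nearlin}), $\|u(t_0)-v(t_0)\|_q\ge\delta r-Cr^3$. We fix $r$ with $Cr^2\le\delta/2$ and apply (\ref{equiv}).
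\end{proof}

\section{Applications of the justification and breakdown results}

\noindent{\bf 1. The exact time of validity.} Consider a sequence of parameters $(\eps,\rho,T)$ with $\eps\to0$, $0<\rho\le\eps$ and $T>0$. We call the approximation
\emph{valid up to time $T$} if $\sup_{|t|\le T}\E_2(t)\to0$ for every sequence of data that is bounded in $\ell^2(\Z)$ and has $\E_2(0)\to0$.

\begin{corollary}\label{c:iff}
The approximation of (\ref{KG}) by the dNLS equation of order $n$ is valid up to time $T$ if and only if
\[
T=\mathcal{O}(\eps^{1/2}\rho^{-3/2})\qquad\text{and}\qquad\eps^{n+1}T\to0 .
\]
\end{corollary}

\begin{proof}
The conditions are sufficient by Theorem \ref{t:ext}. If $T/T_2\to\infty$ along a subsequence, we apply Theorem \ref{t:break} with $N\to\infty$ so slowly that $CN^{19}T_2\le T$.
In the remaining case, $T\le MT_2$ and $\eps^{n+1}T\ge\delta>0$ along a subsequence, for some constants $M$ and $\delta$. Then Proposition \ref{p:lin} applies with
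$\tau_0=\min\{c,\delta,c\delta/M\}$, and $t_0\le T$.
\end{proof}

\noindent{\bf 2. Power laws.} Let $\rho=\eps^\alpha$ with $\alpha\ge1$, and let $1\le q<\infty$. Define
\[
\gamma_*=\min\Bigl\{\,n+1,\ 1+\frac{3q}{q+2}\,(\alpha-1)\Bigr\}.
\]
If $\gamma<\gamma_*$, Theorem \ref{t:main} shows that an initial error $\mathcal{O}(\eps)$ remains $\mathcal{O}(\eps+\eps^{n+1-\gamma})$ for $|t|\le\eps^{-\gamma}$, uniformly on bounded sets of $\F^q$.
If $\gamma>\gamma_*$, Theorem \ref{t:break} or Proposition \ref{p:lin} gives an error of order one within this time, from an initial error smaller than any prescribed power of $\eps$.

For (\ref{dNLS}) in $\ell^2(\Z)$, the optimal exponent is therefore $\min\{2,(3\alpha-1)/2\}$, whereas \cite{PPP16} gives $\alpha$ for $1\le\alpha<2$. In particular, if $\rho\le\eps^{5/3}$, the
approximation by (\ref{dNLS}) is valid for all times $o(\eps^{-2})$. For $n=2$ and $\rho=\eps^2$, the time scale $\eps^{-2}$ of \cite{PPP16} becomes $\eps^{-5/2}$.

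\medskip
\noindent{\bf 3. Localized data.} Suppose that the data are bounded in $\ell^p(\Z)$, $1<p\le2$, and that the initial error is $\mathcal{O}(\eps)$ in this space. Theorem \ref{t:main} with $q=p'$ gives
\[
\E_2(t)\le\E_q(t)\le C(\eps+\eps^{n+1}|t|)\qquad\text{for } |t|\le c\min\bigl\{\eps^{-n-1},\ \eps^{-1}\nu^{-3p/(3p-2)}\bigr\}.
\]
For data in $\ell^1(\Z)$, such as an excitation of finitely many sites, every $p>1$ is allowed. Then (\ref{dNLS}) describes the chain for all times $o(\eps^{-2})$ as soon as
$\rho=\eps^\alpha$ with $\alpha>\frac43$. At the other end of the scale, the range $1\le q<2$ of Theorem \ref{t:main} includes data of infinite energy.

\medskip
\noindent{\bf 4. Remaining questions.} The data in Theorem \ref{t:break} depend on $\eps$, $\rho$ and $N$. Optimality thus refers to estimates that are uniform on bounded sets,
as are those of \cite{PPP16}. Particular solutions may be approximated for longer. When the initial error is a power of $\eps$ and $\eps^{n+1}T_2$ is bounded by a positive power of $\eps$,
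Theorems \ref{t:ext} and \ref{t:break} place the first breakdown in $\ell^2(\Z)$ between $c|\log\eps|\,T_2$ and $C|\log\eps|^{19}T_2$. We have not determined the exact power of the logarithm,
and Theorem \ref{t:main} does not cover the endpoint $q=\infty$.

\end{document}
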